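\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\oD}{\overline{\Delta}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Triple Point Numbers of Knotted Projective Planes Are Unbounded}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The triple point number of a surface-knot is the least number of triple points
in its generic projections to $3$-space. It is known to be unbounded for
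orientable surface-knots. Carter predicted that it is also unbounded for
connected non-orientable surfaces in $4$-space, and that symmetric quandle
cocycles would detect this. In this paper, both predictions are proved for every
fixed genus and normal Euler number, and in particular for projective planes.
A simplicial decomposition of cubes is used to bound the triple point number from
below by an invariant of the double branched cover that is additive under
connected sum. The invariant is estimated for roll-spun knots. As a result, for
each $N$ a $2$-knot is obtained whose connected sum with any surface-knot has
triple point number at least $N$.
\end{abstract}

\section{Introduction}

In this paper, a lower bound for triple point numbers is given that needs no
orientation. It is applied to show that a knotted projective plane can require
arbitrarily many triple points.

A \textit{surface-knot} is a connected closed surface smoothly embedded in
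$\R^4\subset S^4$, and a \textit{$2$-knot} is a surface-knot that is a sphere.
The \textit{triple point number} $t(F)$ is the minimal number of triple points
among the generic projections to $\R^3$ of surfaces isotopic to $F$. It plays
the role of the crossing number of a classical knot. Kamada~\cite{Kamada93}
showed that it is unbounded for $2$-knots. The quandle cocycle invariants
of~\cite{CJKLS} later led to exact values for several twist-spun knots,
beginning with~\cite{SS04}; see~\cite{Inoue25} for a recent account. These
arguments use orientations, and their conclusions can be destroyed by
cross-caps. Satoh~\cite{SatohAdd} found twist-spun knots that lose all of their
triple points after connected sum with an unknotted non-orientable surface.

For non-orientable surfaces, Satoh~\cite{Satoh01} gave a bound in terms of
normal Euler numbers. For a surface-knot $F$ with no unknotted projective plane
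as a summand, it reads $t(F)\geq|e(F)|/2$. By the Whitney--Massey
theorem~\cite{Massey}, the right-hand side never exceeds the non-orientable
genus, so this bound cannot give large values for a fixed genus. Kamada and
Oshiro~\cite{KO} defined cocycle invariants of non-orientable surfaces by means
of symmetric quandles. These invariants give large triple point numbers for
links of several components~\cite{KO,Cazet}. Carter, Oshiro and
Saito~\cite{COS} obtained connected examples, but in thickened $3$-manifolds
instead of $\R^4$. In his survey~\cite{Carter}, Carter predicted that connected
non-orientable surfaces in $4$-space can have arbitrarily large triple point
numbers, and that symmetric quandle $3$-cocycles can detect them. To our
knowledge, no such family of bounded genus has been found.

The current paper proves this prediction in each genus and for each possible
normal Euler number. For every $g\geq1$ we exhibit a roll-spun pretzel knot
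$R(K_g)$ such that
\[ t(R(K_g)\,\#\,F)\geq 2g \qquad\text{for every surface-knot $F$.} \]
Taking $F$ to be an unknotted projective plane gives the statement in the title.

The method starts from the work of Carter, Ishii, Saito and Tanaka~\cite{CIST}.
They place quandle chains and group chains in one complex, pass from the former
to the latter by cutting prisms into simplices, and handle unoriented objects by
degeneracies that come from group inverses. We apply these ideas to the
meridians of a surface-knot after making them involutions. The cube at a triple
point is cut into simplices in a way that respects its reflections, and group
cocycles are evaluated on the result. The sum of these values over all triple
points is zero, but the individual values determine a cohomology class of the
double branched cover. The description of a diagram by cubes is due to Fenn,
Rourke and Sanderson~\cite{FRS}. The use of the homology of a knot group to show
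that a $2$-knot is not ribbon goes back to Cochran~\cite{Cochran}, and our bound
can be viewed as a quantitative and unoriented relative of that idea.

Cubes are recalled in Section~\ref{sec:cubes} and decomposed in
Section~\ref{sec:decomp}. The lower bound is proved in Section~\ref{sec:bound},
and it is expressed by symmetric quandle cocycles in Section~\ref{sec:state}.
Section~\ref{sec:roll} estimates it for roll-spun knots. Finally, in
Section~\ref{sec:main}, we prove the main theorem.

\section{Cubes for quandles of involutions}
\label{sec:cubes}

Throughout, $p\geq5$ is a prime and $\kk=\Z/p\Z$. Let $G$ be a group with a
homomorphism $\epsilon:G\to\{\pm1\}$, and let $\kk^-$ denote $\kk$ with $G$
acting through $\epsilon$. Let $X\subset\epsilon^{-1}(-1)$ be a set of
involutions that is closed under conjugation.

The set $X$ is a quandle under $x*y=yxy$, and the identity map of $X$ is a good
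involution in the sense of~\cite{KO}. The disjoint union of the groups
$\{1,x\}$, $x\in X$, is a multiple conjugation quandle~\cite{Ishii}, and it acts
on $G$ by right multiplication. We need only those prismatic chains
of~\cite{CIST} that are cubes.

\begin{definition}
An \textit{$n$-cube} is a symbol $c=\la g\ra\la x_1\ra\cdots\la x_n\ra$ with
$g\in G$ and $x_i\in X$. Its \textit{vertices} are the elements
\[ v_I=g\,x_{i_1}\cdots x_{i_r}\in G,\qquad
I=\{i_1<\cdots<i_r\}\subset\{1,\ldots,n\}. \]
The vertices with $i\notin I$, and those with $i\in I$, form the faces
\begin{align*}
d_i^0c&=\la g\ra\la x_1\ra\cdots\la x_{i-1}\ra\la x_{i+1}\ra\cdots\la x_n\ra,\\
d_i^1c&=\la gx_i\ra\la x_1*x_i\ra\cdots\la x_{i-1}*x_i\ra
\la x_{i+1}\ra\cdots\la x_n\ra,
\end{align*}
and we put $\partial c=\sum_{i=1}^n(-1)^i(d_i^0c-d_i^1c)$. The cube is
\textit{degenerate} if $x_i=x_{i+1}$ for some $i$.
\end{definition}

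The group $G$ acts on cubes by multiplying $g$ on the left. The
\textit{reflection} of $c$ in the $i$th direction is
\[ c^{\{i\}}=\la gx_i\ra\la x_1*x_i\ra\cdots\la x_{i-1}*x_i\ra
\la x_i\ra\la x_{i+1}\ra\cdots\la x_n\ra. \]
Since $x_i^2=1$, its vertices are those of $c$ with the two faces in the $i$th
direction interchanged. Thus the reflections commute. For
$J\subset\{1,\ldots,n\}$, let $c^J$ be the result of reflecting $c$ in all
directions in $J$. Its initial vertex is $v_J$. A reflection of a degenerate
cube is degenerate. The chains $c+c^{\{i\}}$ are the orientation degeneracies
of~\cite{CIST}.

\begin{definition}[\cite{KO}]
A \textit{symmetric quandle $3$-cocycle} of $X$, with region colors in $G$, is a
$\kk$-valued function $\theta$ on $3$-cubes that vanishes on degenerate cubes,
changes sign under each reflection $c\mapsto c^{\{i\}}$, and vanishes on the
boundary of every $4$-cube.
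\end{definition}

\section{Simplicial decomposition}
\label{sec:decomp}

In this section, we define a chain map from cubes to simplices that is
compatible with reflections.

Let $A_n=\bigwedge^{n+1}\kk[G]$, with the diagonal left action of $G$ and with
\[ \partial(g_0\wedge\cdots\wedge g_n)
=\sum_{i=0}^n(-1)^i\,g_0\wedge\cdots\wedge\widehat{g_i}\wedge\cdots\wedge g_n. \]
This is the homogeneous form of the group complex modulo orientation
degeneracies. If the coefficients of $\mu\in\kk[G]$ add up to $1$, then
\begin{equation}\label{eq:cone}
\partial(\mu\wedge a)=a-\mu\wedge\partial a \qquad (a\in A_n,\ n\geq1).
\end{equation}
An \textit{alternating $3$-cocycle} is a linear map $u:A_3\to\kk$ that vanishes
on cycles and satisfies $u(\gamma a)=\epsilon(\gamma)u(a)$ for $\gamma\in G$. It
defines a class $[u]\in H^3(G;\kk^-)$.

\begin{lemma}\label{lem:alt}
Every class in $H^3(G;\kk^-)$ is represented by an alternating $3$-cocycle.
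\end{lemma}

\begin{proof}
Let $C_n=\kk[G^{n+1}]$ be the standard free resolution of $\kk$, and let $u$ be
an equivariant cocycle on $C_3$. Since $24$ is invertible in $\kk$, the
alternation $\Alt:C_n\to C_n$ is defined for $n\leq3$. It commutes with
$\partial$ and is the identity on $C_0$. By freeness and exactness, there are
equivariant maps $s:C_n\to C_{n+1}$ for $n\leq2$ such that
$\Alt-\mathrm{id}=\partial s+s\partial$ in these degrees. On $C_3$ the map
$\Alt-\mathrm{id}-s\partial$ takes values in cycles, which are boundaries.
Hence $u\circ\Alt=u+u\circ s\partial$, so that $u\circ\Alt$ is a cocycle
cohomologous to $u$. It factors through $A_3$. It vanishes on the boundaries
there, and these are all the cycles by~\eqref{eq:cone}.
\end{proof}

The decomposition map of~\cite{CIST} cuts an $n$-cube into $n!$ simplices along
its main diagonal. In homogeneous coordinates it is the chain map
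\[ \Delta(c)=\sum_{\sigma\in\mathfrak{S}_n}\sgn(\sigma)\,
v_\emptyset\wedge v_{\{\sigma(1)\}}\wedge v_{\{\sigma(1),\sigma(2)\}}
\wedge\cdots\wedge v_{\{1,\ldots,n\}}. \]
A reflection moves the diagonal, so we take the average
\[ \oD(c)=2^{-n}\sum_{J\subset\{1,\ldots,n\}}(-1)^{|J|}\Delta(c^J). \]
We also use the barycentric subdivision. Put $\mu(c)=2^{-n}\sum_Iv_I$, and
define a chain map $\Delta^{\rm b}$ inductively by $\Delta^{\rm b}\la g\ra=g$
and $\Delta^{\rm b}(c)=\mu(c)\wedge\Delta^{\rm b}(\partial c)$.

\begin{lemma}\label{lem:decomp}
\begin{itemize}
\item[(1)] The map $\oD$ is an equivariant chain map. It vanishes on degenerate
cubes, and $\oD(c^{\{i\}})=-\oD(c)$.
\item[(2)] For an alternating $3$-cocycle $u$ and a $3$-cube $c$, we have
$u(\Delta^{\rm b}c)=u(\oD c)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Equivariance and the sign rule follow from the definition. The chain
$d_i^0c^J-d_i^1c^J$ is obtained by reflecting $d_i^0c-d_i^1c$ in the directions
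of $J\setminus\{i\}$, and changing the sign if $i\in J$. Hence the signed
average over $J$ commutes with $\partial$, and $\oD$ is a chain map. If
$x_i=x_{i+1}$, then the vertices of $c$ are symmetric in the indices $i$ and
$i+1$, so the terms of $\Delta(c)$ cancel in pairs. The same holds for each
$c^J$.

(2) On a $1$-cube $\la g\ra\la x\ra$, each of $\Delta$, $\oD$ and
$\Delta^{\rm b}$ has the value $g\wedge gx$. Let $c$ be a $2$-cube. Every term
of $\Delta(c^J)$ begins with $v_J$, so \eqref{eq:cone} gives
\[ \Delta(c^J)=v_J\wedge\Delta(\partial c^J)
=(-1)^{|J|}\,v_J\wedge\Delta(\partial c). \]
Averaging over $J$, we obtain $\oD(c)=\Delta^{\rm b}(c)$. Thus the two chain
maps agree up to degree $2$, and their difference on a $3$-cube is a cycle.
\end{proof}

\section{Triple points and double branched covers}
\label{sec:bound}

Let $F$ be a surface-knot, orientable or not, and put $W=\R^4\setminus F$. From
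now on, $G$ is the quotient of $\pi_1(W)$ by the normal closure of the square of
a meridian, $X\subset G$ is the set of meridians, and $\epsilon$ sends each
meridian to $-1$. Let $\Sigma=\Sigma(F)$ be the double cover of $S^4$ branched
along $F$. It is a closed oriented $4$-manifold whose fundamental group is
$\Gamma=\ker\epsilon$. Let $\Sigma^\circ\subset\Sigma$ be the preimage of $W$.

\begin{definition}
We denote by $r_p(F)$ the rank of the homomorphism
\[ H^3(\Gamma;\kk)\to H^3(\Sigma;\kk) \]
induced by the classifying map of $\Sigma$.
\end{definition}

\begin{lemma}\label{lem:cover}
\begin{itemize}
\item[(1)] We have $r_p(F\,\#\,F')=r_p(F)+r_p(F')$.
\item[(2)] The restriction $H^3(\Sigma;\kk)\to H^3(\Sigma^\circ;\kk)$ is
injective.
\item[(3)] The number $r_p(F)$ is the rank of $H^3(G;\kk^-)\to H^3(W;\kk^-)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) We have $\Sigma(F\,\#\,F')=\Sigma(F)\,\#\,\Sigma(F')$. The third cohomology
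of this connected sum, and that of its fundamental group, split compatibly as
direct sums.

(2) The covering involution splits each cohomology group into an invariant and
an anti-invariant part. The invariant part of $H^3(\Sigma;\kk)$ is
$H^3(S^4;\kk)=0$. The complement of $\Sigma^\circ$ consists of $F$ and two
points over $\infty$. By the Thom isomorphism, $H^3(\Sigma,\Sigma^\circ;\kk)$ is
the first cohomology of $F$, twisted by the orientations of the normal planes.
The involution fixes $F$ and preserves these orientations, so it acts trivially
on this group. Hence the group maps to zero in $H^3(\Sigma;\kk)$.

(3) The invariant part of $H^3(\Gamma;\kk)$ maps to zero in $H^3(\Sigma;\kk)$.
The anti-invariant parts of $H^3(\Gamma;\kk)$ and $H^3(\Sigma^\circ;\kk)$ are
$H^3(G;\kk^-)$ and $H^3(W;\kk^-)$, respectively. Now apply (2).
\end{proof}

Suppose that the projection of $F$ along the vertical direction of
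$\R^4=\R^3\times\R$ is generic. The \textit{depth} of a point $q\in W$ is the
number of points of $F$ vertically above $q$, where a branch point is counted
twice. Let $W_j$ be the set of points of depth $j$, and let $W_{\geq j}$ be the
set of points of depth at least $j$. These sets have the following properties.
\begin{itemize}
\item Each $W_{\geq j}$ is closed in $W$. We call $W_{\geq1}$ the
\textit{curtain}.
\item The set $W_0$ is contractible, as is seen by pushing it upward.
\item Near a point of $W_j$ that is not below a branch point, the curtain is a
union of $j$ coordinate hyperplanes. Near a point below a branch point, $W_2$ is
a half-plane whose boundary is the vertical line through the point.
\item There is no point of depth greater than $3$. The set $W_3$ consists of one
vertical open ray $L_\tau$ for each triple point $\tau$. This ray runs from
$-\infty$ up to the bottom sheet at $\tau$, and we orient it upward.
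\end{itemize}

Let $\widetilde W\to W$ be the covering with group $G$. The components of the
preimage of $W_0$ are called \textit{chambers}. Label one chamber by $1$, and
label its translate under $g\in G$ by $g$. Each sheet of the diagram of $F$ has
a Wirtinger generator $x\in X$, and crossing the curtain below that sheet
changes the label $g$ to $gx$. No orientation is involved, because $x=x^{-1}$.

Choose a horizontal half-space lying below $F$. Lift it so that the part below
the unbounded region of the diagram lies in the chamber $1$. The part below any
other region then lies in some chamber, and we take its label as the color of
the region. Together with the Wirtinger generators, this is a coloring of the
diagram in the sense of~\cite{KO}. Lift each ray $L_\tau$ so that its lower end
lies in the lifted half-space. This lift trivializes $\kk^-$ along the ray, and
we denote the class dual to the ray by $[L_\tau]\in H^3(W;\kk^-)$.

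At a triple point $\tau$, choose one of the eight adjacent regions. Let $g$ be
its color, and let $x$, $y$, $z$ be the colors of the bottom, middle and top
sheets that face it. We put
\[ c_\tau=\la g\ra\la x\ra\la y\ra\la z\ra. \]
Put $\sgn(\tau)=\pm1$ according to the orientation given by the normals of these
three sheets that point away from the chosen region. By the Wirtinger relations,
the eight orthants around the lift of $L_\tau$ are labeled by the vertices of
$c_\tau$. Choosing a neighboring region reflects $c_\tau$ and reverses
$\sgn(\tau)$. Hence, for an alternating $3$-cocycle $u$, the number
\[ a_\tau(u)=\sgn(\tau)\,u(\oD c_\tau) \]
does not depend on the chosen region.

\begin{proposition}\label{prop:local}
The image of $[u]$ in $H^3(W;\kk^-)$ is $\pm\sum_\tau a_\tau(u)[L_\tau]$, where
the sign depends only on orientation conventions.
\end{proposition}

\begin{proof}
We first define a function $\mu:\widetilde W\to\kk[G]$. Suppose that
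$\tilde q$ lies over a point of $W_j$ that is not below a branch point. Let
$\mu(\tilde q)$ be the average of the labels of the $2^j$ local orthants at
$\tilde q$. This is locally constant on the preimage of $W_j$. We extend it to
the points below branch points so that it remains locally constant on the
preimage of $W_2$; this is possible because $W_2$ is locally a half-plane there.
The function $\mu$ is equivariant, and the coefficients of each of its values
add up to $1$.

Triangulate $W$ so that each $W_{\geq j}$ is a subcomplex. We arrange that each
ray $L_\tau$ contains an edge whose link is an octahedron, with its three
equators lying in the three hyperplanes of the curtain. Lift the triangulation
to $\widetilde W$ and subdivide it barycentrically. A simplex of the subdivision
is written as $(b_0,\ldots,b_n)$, where $b_i$ is the barycenter of $\sigma_i$
and $\sigma_0\subsetneq\cdots\subsetneq\sigma_n$. The assignment
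\[ (b_0,\ldots,b_n)\longmapsto\mu(b_0)\otimes\cdots\otimes\mu(b_n) \]
is an equivariant chain map to the standard resolution, and it preserves the
augmentation. Therefore the image of $[u]$ is represented by the equivariant
cocycle
\[ \kappa(b_0,b_1,b_2,b_3)
=u\bigl(\mu(b_0)\wedge\mu(b_1)\wedge\mu(b_2)\wedge\mu(b_3)\bigr). \]

Since each $W_{\geq j}$ is a subcomplex, the depths of $b_0,\ldots,b_3$ are
non-increasing. If $b_i$ and $b_{i+1}$ have the same depth, then the whole
segment between them has that depth. In that case $\mu(b_i)=\mu(b_{i+1})$, and
the wedge product is zero. Thus $\kappa$ vanishes unless the depths are
$3,2,1,0$. In particular, it vanishes on the full subcomplex $W'$ spanned by the
vertices outside $W_3$.

The subcomplex $W'$ is a deformation retract of $W\setminus W_3$. By the Thom
isomorphism, $H^3(W,W';\kk^-)$ has a basis consisting of the classes dual to the
rays. The coefficient of $\kappa$ at $L_\tau$ is its value on the $3$-cell dual
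to a lifted edge of that ray. For the edge chosen above, this cell is a
barycentrically subdivided cube. The vertices of the cube are labeled as those
of $c_\tau$, and the value of $\mu$ at the center of each face is the average of
the vertices of that face. Hence the coefficient is
$\pm\sgn(\tau)\,u(\Delta^{\rm b}c_\tau)$, which equals $\pm a_\tau(u)$ by
Lemma~\ref{lem:decomp}.
\end{proof}

\begin{theorem}\label{thm:bound}
For every surface-knot $F$ and every prime $p\geq5$, we have $t(F)\geq r_p(F)$.
\end{theorem}

\begin{proof}
Take a projection with $t(F)$ triple points. By Lemma~\ref{lem:alt} and
Proposition~\ref{prop:local}, the image of $H^3(G;\kk^-)$ in $H^3(W;\kk^-)$ lies
in the span of the $t(F)$ classes $[L_\tau]$. The result follows from
Lemma~\ref{lem:cover}~(3).
\end{proof}

\section{Relationship with symmetric quandle cocycles}
\label{sec:state}

In this section, we show that $r_p(F)$ is computed by the cocycle invariants
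of~\cite{KO}. Let $u$ be an alternating $3$-cocycle. Let $w:G\to\kk^-$ be a
$1$-cocycle, so that $w(gg')=w(g)+\epsilon(g)w(g')$. We define
\[ \theta_{u,w}(c)=w(gxg^{-1})\cdot u(\oD c)\qquad
\text{for } c=\la g\ra\la x\ra\la y\ra\la z\ra. \]
The restrictions of $u$ and $w$ to $\Gamma$ give cohomology classes of $\Sigma$,
which we denote by the same letters.

\begin{proposition}\label{prop:state}
The function $\theta_{u,w}$ is a symmetric quandle $3$-cocycle, and
\[ \sum_\tau\sgn(\tau)\,\theta_{u,w}(c_\tau)=\pm\la u\cup w,[\Sigma]\ra. \]
\end{proposition}

\begin{proof}
For a cube $c=\la g\ra\la x_1\ra\cdots\la x_n\ra$, put $s(c)=gx_1g^{-1}$. This
involution is unchanged under reflections, and under passing to the faces
$d_i^0c$ and $d_i^1c$ with $i\geq2$. By Lemma~\ref{lem:decomp}, only the
condition on $4$-cubes remains to be checked.

Let $c$ be a $4$-cube, and put $s=s(c)$, $s'=s(d_1^0c)$ and $a=u(\oD d_1^0c)$.
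We have $d_1^1c=s\cdot d_1^0c$. Hence $u(\oD d_1^1c)=-a$ and $s(d_1^1c)=ss's$.
Since $w(ss's)=2w(s)-w(s')$, one computes
\[ \theta_{u,w}(d_1^0c-d_1^1c)=2a\,w(s)=w(s)\,u\bigl(\oD(d_1^0c-d_1^1c)\bigr). \]
The other six faces carry the factor $w(s)$ by definition. Therefore
$\theta_{u,w}(\partial c)=w(s)\,u(\oD\partial c)=0$, because $\oD\partial c$ is
a cycle.

Next we compute the sum. The two lifts of $L_\tau$ to $\Sigma$ meet on $F$, and
they form an arc $\ell_\tau$ between the two points over $\infty$. In the
universal cover of $\Sigma$, this arc lifts to an arc from the point
$\tilde\infty$ in the closure of the chamber $1$ to the point
$s(c_\tau)\tilde\infty$. By Proposition~\ref{prop:local}, the Poincar\'e dual of
$u$ agrees with $\pm\sum_\tau a_\tau(u)\ell_\tau$ in
$H_1(\Sigma,\Sigma\setminus\Sigma^\circ;\kk)$. The boundary of this relative
class must vanish, so $\sum_\tau a_\tau(u)=0$ and the chain is a cycle. By
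Lemma~\ref{lem:cover}~(2), it represents the Poincar\'e dual of $u$ in
$H_1(\Sigma;\kk)$.

Fix $s_0\in X$. Since $\sum_\tau a_\tau(u)=0$, the cycle corresponds to
$\sum_\tau a_\tau(u)[s(c_\tau)s_0]$ in $H_1(\Gamma;\kk)$. We have
$w(s(c_\tau)s_0)=w(s(c_\tau))-w(s_0)$. Thus $w$ takes the value
$\sum_\tau a_\tau(u)\,w(s(c_\tau))$ on this cycle, as claimed.
\end{proof}

\begin{remark}\label{rem:rank}
Every class in $H^1(\Sigma;\kk)$ is anti-invariant, and so it comes from some
$w$. By Poincar\'e duality, $r_p(F)$ is therefore the rank of the bilinear form
that assigns to $(u,w)$ the cocycle invariant of $\theta_{u,w}$. Each triple
point contributes a form of rank at most one. The factor $w$ is essential: the
proof shows that the sum for $u\circ\oD$ alone is zero. A similar vanishing was
observed for handlebody-knots in the last section of~\cite{CIST}.
\end{remark}

\section{Roll-spun knots}
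\label{sec:roll}

The goal of this section is to find $2$-knots for which $r_p$ is large. First we
recall roll-spinning~\cite{Fox,Litherland}.

Let $K\subset S^3$ be a knot with tubular neighborhood $N$. Take a collar
$(\R/\Z)^2\times[0,1]$ of $\partial N$ outside $N$, with coordinates
$(\alpha,\varphi,r)$. Here $\alpha$ runs along the preferred longitude, and
$r=0$ on $\partial N$. Let $f$ be the diffeomorphism of $S^3$ that is given by
\[ f(\alpha,\varphi,r)=(\alpha+r,\varphi,r) \]
on the collar and is the identity elsewhere, smoothed at the ends of the collar.
Let $B\subset\operatorname{int}N$ be a ball that meets $K$ in an unknotted arc.
The \textit{roll-spun knot} $R(K)$ is the $2$-knot defined by
\[ (S^4,R(K))=
\bigl((S^3\setminus\operatorname{int}B,\,K\setminus\operatorname{int}B)
\times_fS^1\bigr)\cup\bigl((\partial B,\partial B\cap K)\times D^2\bigr). \]

Let $M$ be the double cover of $S^3$ branched along $K$. Choose a base point $b$
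on the branch curve over $\operatorname{int}B$, and let $\lambda\in\pi_1(M,b)$
be the class of the branch curve. In this section, $\Sigma=\Sigma(R(K))$ and
$\Gamma=\pi_1(\Sigma)$.

\begin{lemma}\label{lem:roll}
The group $\Gamma$ is the quotient of $\pi_1(M)$ obtained by making $\lambda$
central. Up to sign, the image of $[\Sigma]$ in $H_4(\Gamma;\Z)$ is the image of
$[M\times S^1]$ under the homomorphism $\pi_1(M)\times\Z\to\Gamma$ given by
$(g,n)\mapsto g\lambda^{\pm n}$.
\end{lemma}

\begin{proof}
The preferred longitude lifts to a closed curve in $M$. Hence $f$ lifts to a
diffeomorphism $\tilde f$ of $M$ that is the identity outside the preimage of
the collar. The ball $B$ is covered by a ball $\tilde B$, and
\[ \Sigma=\bigl((M\setminus\operatorname{int}\tilde B)\times_{\tilde f}S^1\bigr)
\cup(S^2\times D^2). \]
Thus $\Sigma$ is obtained from the mapping torus of $\tilde f$ by surgery on the
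circle $\{b\}\times S^1$.

For $0\leq\nu\leq1$, let $f_\nu$ shift $\alpha$ by $\nu$ on $N$ and by
$\nu+(1-\nu)r$ on the collar, and let it be the identity elsewhere. This is an
isotopy from $f$ to the identity. It lifts to an isotopy of $\tilde f$ that
carries $b$ once around the branch curve. Hence the mapping torus is
$M\times S^1$, and the surgery circle represents $(\lambda^{\mp1},1)$.

The trace of the surgery is an oriented cobordism from $M\times S^1$ to
$\Sigma$. It is obtained from $\Sigma\times[0,1]$ by attaching a $3$-handle, so
its fundamental group is $\Gamma$. Seen from the other end, this group is the
quotient of $\pi_1(M)\times\Z$ by the normal closure of $(\lambda^{\mp1},1)$.
Both assertions follow.
\end{proof}

Let $S$ be a Seifert surface for $K$, of genus $g$. It lifts to a copy
$\tilde S\subset M$ bounded by the branch curve. Write
$\lambda=\prod_{i=1}^g[a_i,b_i]$ in terms of standard generators of
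$\pi_1(\tilde S)$. We define an alternating form on $H^1(M;\kk)$ by
\[ \omega(\xi,\eta)=\sum_{i=1}^g\bigl(\xi(a_i)\eta(b_i)-\xi(b_i)\eta(a_i)\bigr). \]
Let $n_p(K)$ be the number of summands of order exactly $p$ in the decomposition
of $H_1(M;\Z)$ into cyclic groups of prime power order. It is the rank of the
Bockstein homomorphism $\beta:H^1(M;\kk)\to H^2(M;\kk)$.

\begin{proposition}\label{prop:roll}
If $\omega\neq0$, then $r_p(R(K))\geq n_p(K)$.
\end{proposition}

\begin{proof}
Let $\xi,\eta\in H^1(M;\kk)$. The covering involution of $M$ acts on
$H^1(M;\kk)$ by $-1$, because $H^1(S^3;\kk)=0$. Hence $\xi\cup\eta$ is
invariant, and it is zero because $H^2(S^3;\kk)=0$. The map
$H^2(\pi_1(M);\kk)\to H^2(M;\kk)$ is injective, so there is a function
$\zeta:\pi_1(M)\to\kk$ with $\delta\zeta=-\xi\cup\eta$, that is,
\[ \zeta(\gamma\gamma')=\zeta(\gamma)+\zeta(\gamma')+\xi(\gamma)\eta(\gamma'). \]
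This says that $(\xi,\eta,\zeta)$ is a homomorphism from $\pi_1(M)$ to the
Heisenberg group of order $p^3$. It sends $\lambda=\prod[a_i,b_i]$ to the
central element $(0,0,\omega(\xi,\eta))$. By Lemma~\ref{lem:roll}, it factors
through $\Gamma$.

Define a $2$-cochain of $\Gamma$ by
\[ Y(\gamma,\gamma')=\xi(\gamma)\zeta(\gamma')
+\tfrac12\,\xi(\gamma)^2\,\eta(\gamma'). \]
We have $\delta(\tfrac12\xi^2)=-\xi\cup\xi$, where $\xi^2$ is the pointwise
square. Hence $\delta Y=\xi\cup\xi\cup\eta-\xi\cup\xi\cup\eta=0$. This cocycle
is the usual representative of the Massey product $\la\xi,\xi,\eta\ra$, up to
sign.

The torus spanned by $\gamma\in\Gamma$ and the central element $\lambda$
decomposes into the triangles $(\gamma,\lambda)-(\lambda,\gamma)$. Since
$\xi(\lambda)=\eta(\lambda)=0$, the value of $Y$ on this torus is
\[ Y(\gamma,\lambda)-Y(\lambda,\gamma)=\omega(\xi,\eta)\,\xi(\gamma). \]
Thus the pull-back of $[Y]$ to $M\times S^1$ has the form
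\[ Y_M\times1\ \pm\ \omega(\xi,\eta)\,\xi\times\iota, \]
where $Y_M\in H^2(M;\kk)$ and $\iota$ is the standard generator of
$H^1(S^1;\kk)$.

Let $w\in H^1(\Gamma;\kk)=H^1(M;\kk)$. Since $w(\lambda)=0$, its pull-back to
$M\times S^1$ is $w\times1$. The Bockstein homomorphism into the top cohomology
of a closed oriented manifold is zero. Together with Lemma~\ref{lem:roll}, this
gives
\begin{equation}\label{eq:pair}
\la\beta Y\cup w,[\Sigma]\ra=\pm\la Y\cup\beta w,[\Sigma]\ra
=\pm\,\omega(\xi,\eta)\,\la\xi\cup\beta w,[M]\ra.
\end{equation}

The radical of $\omega$ is a proper subspace, so $H^1(M;\kk)$ has a basis
$\xi_1,\ldots,\xi_d$ that lies outside the radical. Choose $\eta_i$ with
$\omega(\xi_i,\eta_i)=1$, and let $Y_i$ be the cocycle constructed from
$(\xi_i,\eta_i)$. By Poincar\'e duality in $M$, the linear functions
$w\mapsto\la\xi_i\cup\beta w,[M]\ra$ span a space of dimension $n_p(K)$. By
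\eqref{eq:pair}, the images of the classes $\beta Y_i\in H^3(\Gamma;\kk)$ span a
subspace of $H^3(\Sigma;\kk)$ of at least that dimension.
\end{proof}

\begin{lemma}\label{lem:omega}
If $g\geq1$ and $\dim H^1(M;\kk)=2g$, then $\omega\neq0$.
\end{lemma}

\begin{proof}
The union of $\tilde S$ and its image under the covering involution is a
connected closed surface. It divides $M$ into two copies of the exterior $E$ of
a regular neighborhood of $S$. Suppose that $\xi\in H^1(M;\kk)$ vanishes on
$\tilde S$. Since $\xi$ is anti-invariant, it vanishes on the other lift of $S$,
and hence on the closed surface. The map $H_1(\partial E)\to H_1(E)$ is
surjective, because $E$ is the complement of a handlebody in $S^3$. Thus $\xi$
vanishes on both copies of $E$, and $\xi=0$ by the Mayer--Vietoris sequence.

It follows that $H^1(M;\kk)\to H^1(\tilde S;\kk)$ is injective. It is an
isomorphism by the assumption on the dimension, and it identifies $\omega$ with
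the intersection form of $\tilde S$.
\end{proof}

\begin{example}\label{ex:pretzel}
For $g\geq1$, let $K_g$ be the pretzel knot $P(p,-p,p,\ldots,-p,p)$ with $2g+1$
bands. A pretzel knot $P(q_1,\ldots,q_{2g+1})$ with all $q_i$ odd bounds a
Seifert surface of genus $g$ made of two disks and the bands. Take as a basis of
its first homology the loops that pass through two consecutive bands, and let
$V$ be the Seifert matrix. Up to an overall sign, $V+V^T$ is tridiagonal, with
diagonal entries $q_i+q_{i+1}$ and off-diagonal entries $-q_{i+1}$. This matrix
presents $H_1(M;\Z)$ \cite[Theorem 9.1]{Lickorish}.

For $K_g$ we obtain $V+V^T=pT$, where $T$ is a tridiagonal matrix of size $2g$
with diagonal entries $0$ and off-diagonal entries $\pm1$. Since $\det T=\pm1$,
we have $H_1(M;\Z)\cong(\Z/p\Z)^{2g}$. Lemma~\ref{lem:omega} and
Proposition~\ref{prop:roll} now give
\[ r_p(R(K_g))\geq2g. \]
\end{example}

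\section{Non-orientable surface-knots}
\label{sec:main}

Fix a prime $p\geq5$, and let $K_g$ be as in Example~\ref{ex:pretzel}. Let $R_m$
be the connected sum of $m$ copies of $R(K_1)$.

\begin{theorem}\label{thm:main}
For every surface-knot $F$, orientable or not, and all $g,m\geq1$, we have
\[ t(R(K_g)\,\#\,F)\geq2g \]
and
\[ 2m\leq t(R_m\,\#\,F)\leq m\,t(R(K_1))+t(F). \]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cover}~(1) and Example~\ref{ex:pretzel}, we have
$r_p(R(K_g)\,\#\,F)\geq2g$ and $r_p(R_m\,\#\,F)\geq2m$. The lower bounds follow
from Theorem~\ref{thm:bound}. The upper bound holds because a connected sum of
diagrams can be formed without creating triple points.
\end{proof}

By the Whitney--Massey theorem~\cite{Massey}, the normal Euler number of a
surface-knot of non-orientable genus $h$ belongs to
$\{-2h,-2h+4,\ldots,2h\}$. Each of these values is taken by a connected sum of
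$h$ unknotted projective planes.

\begin{corollary}
Let $h\geq1$ and $e\in\{-2h,-2h+4,\ldots,2h\}$. The triple point number is
unbounded on the surface-knots of non-orientable genus $h$ with normal Euler
number $e$. In particular, it is unbounded on knotted projective planes and on
knotted Klein bottles.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to a connected sum $F$ of unknotted projective
planes with genus $h$ and normal Euler number $e$. Connected sum with a $2$-knot
changes neither of these numbers.
\end{proof}

By Proposition~\ref{prop:state} and Remark~\ref{rem:rank}, these lower bounds
are detected by symmetric quandle $3$-cocycles, as Carter expected.
Theorem~\ref{thm:main} also shows that the loss of all triple points found
in~\cite{SatohAdd} cannot occur for $R(K_g)$, whichever surface is added. For an
unknotted $F$, the theorem determines $t(R_m\,\#\,F)$ only up to a constant
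factor. We have not determined the exact triple point number of any of these
surfaces, and it would be interesting to do so for the connected sum of
$R(P(5,-5,5))$ with an unknotted projective plane.

\end{document}
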